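\documentclass[fleqn,10pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{Exact desynchronization duration laws of the Kuramoto model on weighted networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In simulations of the Kuramoto model on a large human connectome, the time at which the order parameter $R$ falls below $1/\sqrt N$ has a power-law tail with a coupling-dependent exponent $\tau_t$. This has been read as a sign of extended criticality. We derive the tail in the thermodynamic limit. If $R$ is recorded at geometrically spaced times with ratio $b$, as in the published protocol, then $\tau_t=1+1/(\chi\ln b)$, where $\chi$ is the stationary value of $N\langle R^2\rangle$. We prove this, and compute $\chi$, for every subcritical coupling on weight-normalized networks with diverging degree and comparable node strengths. The topology is arbitrary and inhibitory links are allowed. On sparse networks we prove the same formula under a hypothesis on the decay of correlations. On the large-degree networks the subcritical power laws are produced by the sampling, since under continuous observation the tail decays at least exponentially. At the transition of a class that includes all regular graphs of diverging degree, the sampled exponent is $\tau_t=2$, while the continuously observed durations have a $1/(t\ln^2t)$ histogram. Neither law has the exponent $3/2$ expected from mean-field scaling.
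\end{abstract}

\section*{Introduction}

Power-law (PL) distributed neural avalanches are a main piece of evidence for the hypothesis that the brain works near a critical point \cite{BP,Palva}. The duration exponents measured in humans are not universal. One proposed explanation is a Griffiths phase, in which network heterogeneity stretches the critical point into an extended region \cite{MM}. A related phenomenon, frustrated synchronization, has been found for oscillators on hierarchical networks \cite{VMM}.

\'Odor and Kelling \cite{OK} studied this question by integrating the Kuramoto equations \cite{Kura} on the KKI-18 connectome, which has $804\,092$ nodes. They started from random phases and measured when the order parameter first dropped below $1/\sqrt N$. They found PL tails with $\tau_t=1.2(1)$ at the crossover, and coupling-dependent exponents $1<\tau_t\le2$ below it, also with inhibitory links. On a small-world graph they obtained $1.6(1)$, close to the value $3/2$ suggested by a mean-field scaling relation. Later work found varying exponents with noise and on the cubic lattice \cite{OKD}, and a critical value near $1.6$ on the fruit-fly connectome and on a random graph of large degree \cite{Fly}. All these values are numerical fits. We know of no derivation of the duration distribution, even for the full graph.

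The fluctuations of the order parameter are better understood. For the full graph, the linear response obeys a Volterra equation \cite{SMM}, and the subcritical variance has been calculated \cite{Daido,HBC}. Central limit theorems are known for noisy systems on sufficiently dense graphs \cite{CLP,SY}. A duration, however, depends on the whole history of a non-Markovian process.

Here we determine the tail of the duration distribution both for the geometric sampling described in Ref.~\cite{OK} and for continuous observation. We obtain a formula for the coupling-dependent exponent and show that such exponents occur even on the full graph, where correlations decay exponentially. We also find the laws at the transition point.

Several ideas that we use are old. An exponential law in $\ln t$ is a PL in $t$ \cite{Newman}, and discrete sampling can change persistence exponents \cite{MBE}. Thresholding is known to distort avalanche exponents in other ways \cite{Font,Vill}. Our critical law is the analogue of the $1/\ln t$ probability that planar Brownian motion avoids a disk \cite{Spitzer}. Its proof adapts the renewal argument for planar random walks \cite{DE} to a process with memory.

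\section*{Models and methods}

The phases obey
\be
\dot\theta_j=\omega_j+K\sum_kW_{jk}\sin(\theta_k-\theta_j),\qquad j=1,\dots,N. \label{kur}
\ee
The frequencies have the standard Gaussian density $g$, the initial phases are uniform, and all of them are independent. Put $z_j=e^{i\theta_j}$ and $\zeta_N=N^{-1/2}\sum_jz_j$, so that $R=|\zeta_N|/\sqrt N$.

Fix a threshold $c>0$ and sampling times $t_k=1+b^k$, where $b>1$ and $k\ge1$. The sampled and the continuously observed durations are
\be
t_x=\min\{t_k:|\zeta_N(t_k)|\le c\},\qquad T_x=\inf\{t\ge0:|\zeta_N(t)|\le c\}.
\ee
Ref.~\cite{OK} uses $c=1$ and $b=1.08$. It assigns a crossing to the midpoint of the last sampling interval, which affects only amplitudes. We study
\be
p(t_n)=\lim_{N\to\infty}\frac{\P(t_x=t_n)}{t_n-t_{n-1}},\qquad S(t)=\lim_{N\to\infty}\P(T_x>t).
\ee
Thus $N\to\infty$ is always taken before $t\to\infty$. The symbol $\sim$ means that the ratio tends to one. Positive constants $A,C,\gamma$ may change from line to line.

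\subsection*{The networks}

We use three nested conditions on a sequence of real matrices $W$.
\begin{enumerate}
\item[(A)] All row and column sums of $|W_{jk}|$ are at most a constant $M$.
\item[(B)] In addition, the effective degree $D=N/\sum_{jk}W_{jk}^2$ diverges, at any rate. Moreover, for some $\lambda>0$ the vectors $v_n=(W^T)^n\mathbf 1$ satisfy
\[
N^{-1}\lambda^{-n-l}\,v_n\cdot v_l\to u_n\cdot u_l\qquad(n,l\ge0),
\]
where $(u_n)$ is a bounded sequence in a real Hilbert space. Note that $\|u_0\|=1$.
\item[(C)] In addition, $\|u_{n+1}-u_n\|\le Cn^{-1-\alpha}$ for some $0<\alpha<1/2$, and $u_\infty=\lim u_n\ne0$.
\end{enumerate}
Under (B) we write
\be
K_c=\sqrt{8/\pi}\,/\lambda,\qquad \kappa=K/K_c .
\ee

The main example is the homeostatic normalization of Ref.~\cite{OK}, $W_{jk}=a_{jk}/s_j$. Here the weights $a_{jk}$ are symmetric and non-negative, and $s_j=\sum_ka_{jk}$ is the strength of node $j$. Suppose that $\max s_j/\min s_j\le M$. Then (A) holds. Since $W^Ts=s$ and $W\mathbf 1=\mathbf 1$, we also have
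\be
0\le v_n\le s/\min_js_j\le M,\qquad v_n\cdot\mathbf 1=N . \label{homeo}
\ee
Hence, if $D\to\infty$, condition (B) holds with $\lambda=1$ after passing to a subsequence. This is true whatever the dimension or the modular structure of the graph.

Condition (C) holds in the following two cases, among others.
\begin{enumerate}
\item All strengths are equal, so that $u_n=u_0$. This covers every regular graph of diverging degree, including lattices of any dimension with growing interaction range.
\item The eigenvalue $1$ of $W$ is simple and the other eigenvalues have modulus at most $1-\gamma$. Then $v_n$ converges geometrically to $s/\overline s$, and $\|u_\infty\|^2=\lim\overline{s^2}/\overline s^{\,2}$, where bars denote node averages. This covers a fixed number of macroscopic modules with fixed positive weights within and between them.
\end{enumerate}

\subsection*{The Gaussian limit}

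Define $\Gamma(t,s)=\lim_N\E\,\zeta_N(t)\overline{\zeta_N(s)}$ and $\chi(t)=\Gamma(t,t)=\lim_NN\langle R^2(t)\rangle$.

\begin{lemma}\label{clt}
Assume (A). For every $K$ the limit $\Gamma$ exists along a subsequence. Whenever it exists, $\zeta_N$ converges in law, uniformly on bounded time intervals, to the centered circular complex Gaussian process $\zeta$ with covariance $\Gamma$.
\end{lemma}

\begin{proof}
We use two inequalities for a smooth real function $F$ of a standard Gaussian vector. The first is the Poincar\'e inequality $\operatorname{Var}F\le\E\|\nabla F\|^2$. The second is Chatterjee's \cite[Theorem 2.2]{Chat}. It bounds the total variation distance between $F$ and the normal law with the same mean and variance by $2\sqrt5\,\sup\|\nabla F\|\,\sup\|\nabla^2F\|_{\rm op}/\operatorname{Var}F$.

Write $\theta_j(0)=2\pi\Phi(x_j)$, with $\Phi$ the normal distribution function, so that $(x,\omega)$ is standard Gaussian. Let primes denote derivatives along a unit vector in $(x,\omega)$ space. The Jacobian $J$ of Eq.~(\ref{kur}) has norm at most $2KM$ on both $\ell^1$ and $\ell^2$. On a bounded time interval Gronwall's inequality therefore gives $\|\theta'\|_2+\|\dot\theta'\|_2\le C$. Next,
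\[
\dot\theta_j''=(J\theta'')_j-K\sum_kW_{jk}\sin(\theta_k-\theta_j)(\theta'_k-\theta'_j)^2 .
\]
The last term has $\ell^1$ norm at most $4KM\|\theta'\|_2^2$, and $\|\theta''(0)\|_1\le C$. Hence $\|\theta''\|_1\le C$. It follows that
\[
|\zeta_N'|\le C,\qquad|\zeta_N''|\le CN^{-1/2},\qquad|\dot\zeta_N'|\le C(1+\|\omega\|_2/\sqrt N).
\]

The law of the solution is invariant under a common rotation of all phases. Thus $\E\zeta_N=\E\dot\zeta_N=0$ and $\E\zeta_N(t)\zeta_N(s)=0$. The Poincar\'e inequality gives $\E|\zeta_N|^2+\E|\dot\zeta_N|^2\le C$, which implies tightness and equicontinuity of the covariances. Finally, apply Chatterjee's inequality to the real part of any linear combination of finitely many $\zeta_N(t)$. Its limit is Gaussian, the case of vanishing variance being trivial.
\end{proof}

For large degree we can compute $\Gamma$. Let $f(t)=\sqrt{2/\pi}\,e^{-t^2/2}$ for $t\ge0$. This is a probability density with mean $m=\sqrt{2/\pi}$. Let $h(t)=(2/\pi)^{1/4}e^{-t^2}$ on the whole line, so that $h*h=e^{-t^2/2}$ and $\int h=(2\pi)^{1/4}$. Define
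\be
U(t)=\sum_{n\ge1}\kappa^nf^{*n}(t)\,u_n,\qquad
G_t(r)=h(t-r)\,u_0+\int_0^tU(t-x)\,h(x-r)\,dx . \label{G}
\ee

\begin{lemma}\label{cov}
Under (B), $\Gamma(t,s)=\int G_t(r)\cdot G_s(r)\,dr$. Hence we may write $\zeta(t)=\int G_t(r)\cdot dB(r)$, where the components of $dB$ are independent standard complex white noises on the real line.
\end{lemma}

\begin{proof}
Let $P,Q$ be centered random vectors that are Lipschitz functions of $(x,\omega)$ in the Euclidean norm, with constants independent of $N$. For a matrix $H$, the gradient of $P^THQ$ has norm at most $C(\|HQ\|+\|H^TP\|)$. Apply the Poincar\'e inequality to $P^THQ$, and then to each component of $HQ$ and $H^TP$. This gives
\be
\operatorname{Var}(P^THQ)\le C\sum_{jk}|H_{jk}|^2 . \label{bil}
\ee

For a real vector $y$ put $Z_y=N^{-1/2}\sum_jy_jz_j$ and $\Xi_y(t)=N^{-1/2}\sum_jy_jz_j(0)e^{i\omega_jt}$. Equation~(\ref{kur}) reads $\dot z_j=i\omega_jz_j+\frac K2\sum_kW_{jk}(z_k-z_j^2\bar z_k)$. Variation of constants gives
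\be
Z_y(t)=\Xi_y(t)+\frac K2\int_0^te^{-(t-s)^2/2}Z_{W^Ty}(s)\,ds
+\frac K{2\sqrt N}\int_0^t\sum_{jk}y_jW_{jk}\,[P_jz_k(s)-Q_j\bar z_k(s)]\,ds, \label{duh}
\ee
where $P_j=e^{i\omega_j(t-s)}-e^{-(t-s)^2/2}$ and $Q_j=e^{i\omega_j(t-s)}z_j(s)^2$.

The vectors $P,Q,z$ are Lipschitz by the preceding proof. The vector $P$ is centered by construction. Rotation invariance shows that $Q$, $z$ and the square bracket are centered. By Eq.~(\ref{bil}), the last term of Eq.~(\ref{duh}) has root mean square at most $C\|y\|_\infty D^{-1/2}$.

Now iterate Eq.~(\ref{duh}) with $y=v_0,v_1,\dots$. Since $\|v_n\|_\infty\le M^n$, the $n$-th iterate carries a factor at most $(KMt/2)^n/n!$. Using $(K\lambda/2)e^{-t^2/2}=\kappa f(t)$, we obtain, in root mean square,
\[
\zeta_N=\sum_{n\ge0}(\kappa/\lambda)^nf^{*n}*\Xi_{v_n}+O(D^{-1/2}).
\]
Finally, $\E\,\Xi_{v_n}(t)\overline{\Xi_{v_l}(s)}=N^{-1}(v_n\cdot v_l)\,(h*h)(t-s)$. The factorial bound lets us take the limit term by term.
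\end{proof}

\subsection*{Properties of the limit process}

Below, $\|\cdot\|_2$ is the $L^2$ norm in $r$, and $\hat f(\omega)=\int_0^\infty f(t)e^{-i\omega t}dt$.

\begin{lemma}\label{ker}
(i) Assume (B) and $0\le\kappa<1$. Then $|\Gamma(t,s)|\le Ce^{-\gamma|t-s|}$ and $|\chi(t)-\chi|\le Ce^{-\gamma t}$, where
\be
\chi=\int g(\omega)\,\Big\|\sum_{n\ge0}[\kappa\hat f(\omega)]^nu_n\Big\|^2d\omega>0 . \label{chi}
\ee
(ii) Assume (C) and $\kappa=1$. Put $w=(2\pi)^{1/4}u_\infty/m$ and $\sigma=\|w\|$. Then $\|\partial_tG_t\|_2\le C$, and for $s\ge0$, $t-s\ge1$,
\be
\|G_t1_{(s,\infty)}-w1_{[s,t]}\|_2+\|G_t1_{(-\infty,s]}-G_s\|_2\le C(t-s)^{1/2-\alpha}. \label{crit}
\ee
In both cases $U$ and $U'$ are bounded and $\inf_t\chi(t)>0$.
\end{lemma}

\begin{proof}
(i) Choose $\gamma$ with $\kappa\int e^{\gamma t}f\,dt<1$. Then $\|U(t)\|\le Ce^{-\gamma t}$. Hence $\|G_t(r)\|\le Ce^{-\gamma|t-r|}$, and $G_t(t-\cdot)$ converges exponentially fast in $L^2$ to $hu_0+h*U$. Plancherel's theorem and $|\hat h|^2=2\pi g$ give Eq.~(\ref{chi}). The sum in it tends to $u_0$ as $|\omega|\to\infty$, so $\chi>0$. The derivatives of $f^{*n}$ on $t>0$ are bounded uniformly in $n$, so $U'$ is bounded.

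(ii) Let $\nu=\sum_{n\ge1}f^{*n}$. The Laplace transform $\tilde f(q)$ is entire and is $O(1/|q|)$ for $\Re q\ge-1$. The only zero of $1-\tilde f$ in $\Re q\ge0$ is $q=0$, where $1-\tilde f\sim mq$. The function $\nu-f$ has transform $\tilde f^2/(1-\tilde f)$, and shifting the inversion contour gives $\nu(t)=1/m+O(e^{-\gamma t})$. Since $\nu'=f'+f(0)\nu+f'*\nu$ and $\int_0^\infty f'=-f(0)$, the derivative $\nu'$ decays exponentially too.

Summation by parts gives
\[
U=\nu u_1+d*\nu,\qquad d=\sum_{n\ge1}(u_{n+1}-u_n)f^{*n}.
\]
The terms of $d(t)$ with $n\ge\epsilon t$ contribute at most $C(1+t)^{-1-\alpha}\nu(t)$. For small fixed $\epsilon$ the others are exponentially small, because $f^{*n}(t)\le C^ne^{-t}$. From $U'=\nu'u_1+\nu(0)d+d*\nu'$ and $\int d=u_\infty-u_1$ we conclude that
\be
\|U'(t)\|\le C(1+t)^{-1-\alpha},\qquad\|U(t)-u_\infty/m\|\le C(1+t)^{-\alpha}. \label{U}
\ee
As $U'$ is integrable, differentiating Eq.~(\ref{G}) gives $\|\partial_tG_t\|_2\le C$.

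The functions $U_t(r)=U(t-r)1_{[0,t]}(r)$ have uniformly bounded supremum and total variation. Thus $\|U_t(\cdot-y)-U_t\|_2^2\le C|y|$, and so $\|G_t-(2\pi)^{1/4}U_t\|_2\le C$. With Eq.~(\ref{U}), this bounds the first term of Eq.~(\ref{crit}). For the second term, put $\Delta=t-s$ and use
\[
\int_0^\infty\|U(x+\Delta)-U(x)\|^2dx\le C\int_0^\infty\min\{x^{-2\alpha},\Delta^2x^{-2-2\alpha}\}\,dx\le C\Delta^{1-2\alpha}.
\]

Finally, $u_0\cdot G_t$ is the convolution of $h$ with a finite measure that has an atom at $t$. Since $\hat h$ has no zeros, $\chi(t)>0$. This function is continuous, and it tends to $\chi>0$ in case (i) and to infinity in case (ii).
\end{proof}

The last lemma says that the path rarely just grazes the threshold.

\begin{lemma}\label{graze}
In both cases of Lemma~\ref{ker}, for $0<\delta<1$,
\[
\P\Big(\big|\min_{[0,t]}|\zeta|^2-c^2\big|\le\delta\Big)\le C(1+t)^5\delta^{1/6}.
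\]
In particular, by Lemma~\ref{clt}, $S(t)$ exists and equals $\P(\min_{[0,t]}|\zeta|>c)$.
\end{lemma}

\begin{proof}
Put $Q=|\zeta|^2$. Each $Q(s)$ is exponentially distributed, with density at most $1/\inf\chi$. Minima at the end points thus contribute $O(\delta)$.

Substitute $x\to t-x$ in Eq.~(\ref{G}) and differentiate twice in $t$. Since $U$ and $U'$ are bounded, $\zeta,\dot\zeta,\ddot\zeta$ have variances at most $C(1+t)^2$. Hence $I=\int_0^{t+1}\ddot Q^2$ has mean at most $C(1+t)^5$.

Suppose that $I\le\delta^{-1/2}$ and that an interior minimum at $s$ lies within $\delta$ of $c^2$. Then $\dot Q(s)=0$, so $|Q(s+x)-Q(s)|\le x^{3/2}I^{1/2}\le\delta$ for $0\le x\le\delta^{5/6}$. The time spent in $|Q-c^2|\le2\delta$ before $t+1$ is then at least $\delta^{5/6}$, whereas its mean is at most $C(1+t)\delta$. Apply Markov's inequality to this time and to $I$.
\end{proof}

We will often use the following consequence of the form of the Gaussian density. If $X-\mu$ is a centered circular Gaussian of variance $V$, then
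\be
\frac{c^2}{V}\,e^{-(|\mu|+c)^2/V}\le\P(|X|\le c)\le\frac{c^2}V . \label{disk}
\ee

\section*{Results}

\subsection*{Sampled durations on general graphs}

The first theorem applies to sparse graphs as well as dense ones. It reduces the duration exponent to the two-time correlation function. Write $\chi_k=\chi(t_k)$ and $\rho_{kn}=\Gamma(t_k,t_n)/\sqrt{\chi_k\chi_n}$.

\begin{theorem}\label{gen}
Assume (A), that $\Gamma$ exists, and that all $\chi_k$ are positive.

(a) Suppose that $|\chi(t)-\chi|\le Ct^{-\epsilon}$ and $|\Gamma(t,s)|\le C|t-s|^{-\epsilon}$ for some $\chi,\epsilon>0$. Then
\be
p(t_n)\sim A\,t_n^{-\tau_t},\qquad\tau_t=1+\frac{c^2}{\chi\ln b}. \label{main}
\ee

(b) Suppose that $\chi(t)\sim Ct^{2\eta}$ with $\eta>0$, that $\rho_{kn}\to0$ as $n\to\infty$ for each $k$, and that $\limsup_k\sup_{n>k}|\rho_{kn}|<1$. Then $p(t_n)\sim At_n^{-\tau_t}$ with $\tau_t=1+2\eta$.
\end{theorem}

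The mechanism in (a) is simple. Late samples are almost independent, each lies above the threshold with probability $e^{-c^2/\chi}$, and only about $\ln t/\ln b$ of them precede time $t$. The proof must show that the independence persists after conditioning on the rare event of survival.

\begin{proof}
Put $X_k=\zeta(t_k)$ and $S_n(x)=\P(|X_k|>x\text{ for all }k\le n)$. By Lemma~\ref{clt},
\[
p(t_n)=\frac{S_{n-1}(c)-S_n(c)}{(b-1)b^{n-1}} .
\]

(a) Write $(X_1,\dots,X_n)$ as a linear image of a standard Gaussian vector $Y\in\mathbb C^n$. Survival at level $x$ is an event $Y\in x\mathcal A$ for a fixed set $\mathcal A$. Therefore $S_n(x)=x^{2n}\pi^{-n}\int_{\mathcal A}e^{-x^2|y|^2}dy$. Comparing the integrands on $x^2|y|^2\le\Theta$ gives, for $x'\ge x$,
\be
S_n(x')\ge e^{-(x'^2/x^2-1)\Theta}\,\big[S_n(x)-\P(|Y|^2>\Theta)\big]. \label{scale}
\ee
First take $x^2=\min\{c^2,\inf_k\chi_k/(2n)\}$, for which $S_n(x)\ge1/2$ by a union bound. With $x'=c$ and $\Theta=4n$ we get $S_n(c)\ge e^{-Cn^2}$. Next take $\Theta=n^3$, for which $\P(|Y|^2>\Theta)\le2^ne^{-n^3/2}$. For large $n$ this yields
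\be
S_n(c\pm\delta)=S_n(c)\,[1+O(n^3\delta+e^{-n})],\qquad0\le\delta\le n^{-3}. \label{level}
\ee

For $k\le n$ write $X_k=X_k'+\beta_kX_{n+1}$, with $(X'_k)$ independent of $X_{n+1}$. Since $t_{n+1}-t_k\ge(b-1)b^n$, we have $|\beta_k|\le Cb^{-\epsilon n}$. Replace $X_{n+1}$ in this decomposition by an independent copy. The new vector has the law of $(X_1,\dots,X_n)$ and is independent of $X_{n+1}$. Outside an event of probability $e^{-n^4}$, no coordinate moves by more than $\delta_n=Cn^2b^{-\epsilon n}$. Thus
\[
e^{-c^2/\chi_{n+1}}S_n(c+\delta_n)-e^{-n^4}\le S_{n+1}(c)\le e^{-c^2/\chi_{n+1}}S_n(c-\delta_n)+e^{-n^4}.
\]
By Eq.~(\ref{level}) and the lower bound on $S_n(c)$, the ratio $S_{n+1}(c)/S_n(c)$ equals $e^{-c^2/\chi}$ up to a summable error. Hence $S_n(c)\sim Ae^{-nc^2/\chi}$. As $t_n\sim b^n$, Eq.~(\ref{main}) follows.

(b) Let $S_\infty=\lim_nS_n(c)$ and condition on $X_n=z$ with $|z|\le c$. For large $l$ and $l<k<n$, the conditional variance of $X_k$ is at least $\chi_k/C$. By Eq.~(\ref{disk}), one of these samples lies in the disk with probability at most $C\sum_{k>l}1/\chi_k$. This tends to zero as $l\to\infty$. For fixed $l$, the conditional law of $(X_1,\dots,X_l)$ converges to its unconditional law as $n\to\infty$, uniformly in $z$. Consequently
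\[
S_{n-1}(c)-S_n(c)=[S_\infty+o(1)]\,c^2/\chi_n .
\]

It remains to show that $S_\infty>0$. By Baire's theorem, the closed span of the $X_k$ contains a unit-variance variable $Y$ that is correlated with every $X_k$. The variables $X_k/\sqrt{\chi_k}$ tend weakly to zero, so $\operatorname{Var}(X_k|Y)\ge\chi_k/2$ for large $k$. We can therefore fix $l$ so that, for every value of $Y$, all samples after the $l$-th avoid the disk with conditional probability at least $3/4$. The same holds for the first $l$ samples when $|Y|$ is large enough, an event of positive probability.
\end{proof}

\subsection*{Sampled durations on graphs of large degree}

Here no hypothesis on the dynamics is needed.

\begin{theorem}\label{large}
(a) Assume (B) and $0\le K<K_c$. Then Eq.~(\ref{main}) holds, with $\chi$ given by Eq.~(\ref{chi}).

(b) Assume (C). As $K\uparrow K_c$,
\be
\tau_t-1\sim\frac{2c^2}{\pi\|u_\infty\|^2\ln b}\Big(1-\frac K{K_c}\Big). \label{near}
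\ee
At $K=K_c$ one has $\chi(t)\sim\sigma^2t$ and $p(t_n)\sim At_n^{-2}$.
\end{theorem}

\begin{proof}
Part (a) follows from Lemma~\ref{ker}(i) and Theorem~\ref{gen}(a).

For (b), write $\sum x^nu_n=(1-x)^{-1}\sum x^n(u_n-u_{n-1})$, with $u_{-1}=0$. The last sum is continuous on $|x|\le1$ and equals $u_\infty$ at $x=1$. Near $(\kappa,\omega)=(1,0)$ we have $|1-\kappa\hat f|^2\sim(1-\kappa)^2+m^2\omega^2$. Away from $\omega=0$ this quantity is bounded below, because $\Re\hat f=e^{-\omega^2/2}$. Therefore
\[
\chi\sim\frac{\pi g(0)\|u_\infty\|^2}{m(1-\kappa)}=\frac{\pi\|u_\infty\|^2}{2(1-\kappa)},
\]
which gives Eq.~(\ref{near}).

At $K_c$, Eq.~(\ref{crit}) with $s=0$ gives $\|G_t-w1_{[0,t]}\|_2=O(t^{1/2-\alpha})$. Hence $\chi(t)\sim\sigma^2t$, and $\rho_{kn}\to0$ for fixed $k$. Also $\rho_{kn}=\sqrt{t_k/t_n}+o(1)$ as $k\to\infty$, uniformly in $n>k$. Theorem~\ref{gen}(b) applies with $\eta=1/2$.
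\end{proof}

\subsubsection*{Homeostatic, excitatory weights}

On every regular graph of diverging degree, Eq.~(\ref{chi}) reduces to the full-graph variance
\be
\chi_{\rm reg}=\int\frac{g(\omega)\,d\omega}{|1-\kappa\hat f(\omega)|^2}.
\ee
For the general homeostatic networks above, Eq.~(\ref{homeo}) gives $u_0\cdot u_n=1$. Projecting the sum in Eq.~(\ref{chi}) on $u_0$ shows that $\chi\ge\chi_{\rm reg}$. Unequal strengths can therefore only lower the exponent, and so widen the range of couplings in which $\tau_t\le2$.

The function $\chi(K)$ is continuous and equals one at $K=0$. By the same inequality it diverges at $K_c=\sqrt{8/\pi}$. On each of these networks, the full graph included, $\tau_t$ thus takes every value in $(1,\,1+c^2/\ln b]$ below the transition.

\subsubsection*{Inhibitory links}

Take a network satisfying (B) and reverse each link independently with probability $\phi<1/2$. The two directions of a link may be reversed together or separately. The new matrix is $(1-2\phi)W+H$ and still satisfies (A). In each column the entries of $H$ are independent and centered, with $|H_{jk}|\le2|W_{jk}|$. Thus
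\[
\E\|H^Tv_n\|^2\le4M^{2n}N/D=o(N).
\]
By induction on $n$, the new vectors are $(1-2\phi)^nv_n+o(\sqrt N)$ in probability. The $u_n$ are unchanged and $\lambda$ becomes $(1-2\phi)\lambda$. Inhibition therefore leaves all limiting duration laws unchanged as functions of $K/K_c$, and moves the transition to $K_c/(1-2\phi)$.

\subsection*{Continuously observed durations}

\begin{theorem}\label{cont}
(a) Assume (B) and $0\le K<K_c$. Then $S(t)\le Ce^{-\gamma t}$.

(b) Assume (C) and $K=K_c$. There is a constant $0<A<\infty$ such that, for every $b>1$,
\be
S(t)\sim\frac A{\ln t},\qquad S(t)-S(bt)\sim\frac{A\ln b}{\ln^2t}. \label{log}
\ee
A histogram with logarithmic bins is thus asymptotically proportional to $1/(t\ln^2t)$.
\end{theorem}

\begin{proof}[Proof of (a)]
Fix a small $\epsilon>0$. By Lemma~\ref{ker}(i) and Gershgorin's theorem, there is a spacing $\Delta$ such that, for every $n$, the covariance matrix of $\zeta(\Delta),\dots,\zeta(n\Delta)$ has its eigenvalues in $[\chi-\epsilon,\chi+\epsilon]$. Compare the joint density with that of independent variables of variance $\chi+\epsilon$. This gives
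\[
S(n\Delta)\le\Big[\frac{\chi+\epsilon}{\chi-\epsilon}\,e^{-c^2/(\chi+\epsilon)}\Big]^n .
\]
The bracket is smaller than one if $\epsilon$ is small enough.
\end{proof}

\begin{proof}[Proof of (b)]
In this proof $T_x$ refers to the limit process. Let $\mathcal F_s$ be generated by the noise up to time $s$. Let $\mu(t,s)$ and $V(t,s)$ be the mean and variance of $\zeta(t)$ given $\mathcal F_s$. For $t-s\ge1$, Eq.~(\ref{crit}) says that
\be
V(t,s)=\sigma^2(t-s)\,[1+O((t-s)^{-\alpha})],\qquad\E|\mu(t,s)-\zeta(s)|^2\le C(t-s)^{1-2\alpha}. \label{pred}
\ee
Together with the bound on $\partial_tG_t$, this gives $\E|\zeta(t)-\zeta(s)|^2\le C|t-s|$ for all $s,t\ge0$. Dudley's entropy bound and Gaussian concentration \cite{AT} then give
\be
\P\Big(\sup_{s\le t\le s+x}|\zeta(t)-\zeta(s)|>y\sqrt x\Big)\le Ce^{-y^2/C}. \label{osc}
\ee

\emph{Step 1: $S(T)\ge T^{-C}$ for large $T$.}
For a large constant $C_0$, each event $\sup_{t\le2^i}|\zeta(t)|\le C_02^{i/2}$, $i\ge0$, has probability at least $1/2$. Symmetric convex events are positively correlated under a centered Gaussian measure \cite{Royen}. Hence the tube
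\[
\mathcal B=\{|\zeta(t)|\le2C_0\sqrt{1+t}\ \text{ for all }t\le T\}
\]
has probability at least $1/(4T)$. We now move this tube away from the disk. Adding $\varphi(r)\,dr$ to the noise adds $F_\varphi(t)=\int G_t\cdot\varphi\,dr$ to $\zeta$.

Take $\varphi(r)=w(1+r)^{-1/2}1_{[0,T]}(r)$, so that $\|\varphi\|_2^2=O(\ln T)$. By Eq.~(\ref{G}),
\be
\|G_t(r)\|+\|\partial_tG_t(r)\|\le Ce^{-(r-t)^2/2}\qquad(r\ge t). \label{tail}
\ee
Equations (\ref{crit}) and (\ref{tail}) and the Cauchy--Schwarz inequality give
\[
F_\varphi(t)=2\sigma^2\sqrt{1+t}+O\big(t^{1/2-\alpha}\sqrt{\ln t}\,\big),\qquad2\le t\le T.
\]
So $F_\varphi(t)\ge\sigma^2\sqrt{1+t}$ on $[t_*,T]$, where $t_*$ does not depend on $T$.

To treat $[0,t_*]$, let $y$ be the continuous solution of the Volterra equation
\[
y(t)+\int_0^tu_0\cdot U(t-x)\,y(x)\,dx=1 .
\]
Convolution with $h$ maps the polynomials onto themselves. By the Weierstrass theorem and a cutoff far from the origin, $y$ can be approximated uniformly on $[0,t_*]$ by $h*\psi_0$, with real $\psi_0\in L^2$. For a good enough approximation, $\psi=\psi_0u_0$ satisfies $F_\psi\ge1/2$ on $[0,t_*]$.

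Both $F_\varphi$ and $F_\psi$ are real. For a large constant $\Lambda$, every path in $\mathcal B+\Lambda(F_\varphi+iF_\psi)$ therefore avoids the disk up to time $T$. The Cameron--Martin formula and the symmetry of $\mathcal B$ give
\[
S(T)\ge e^{-\Lambda^2(\|\varphi\|_2^2+\|\psi\|_2^2)}\,\P(\mathcal B)\ge T^{-C}.
\]

From now on $\ell=\ln T$, $L=\ell^{2/3}$, and all times are $O(T)$. We call a quantity negligible if it is $O(T^{-k})$ for every $k$. By Step 1, a sum of polynomially many uniformly negligible terms is negligible even relative to $S$. We omit such terms from the formulas.

\emph{Step 2: survival is almost determined by the past noise.}
By Eq.~(\ref{tail}), for $x\le s$ the difference $\zeta(x)-\mu(x,s+L)$ and its $x$-derivative have variances at most $Ce^{-L^2}$. Its supremum on $[0,s]$ thus has second moment at most $CT^2e^{-L^2}$, and exceeds $e^{-L^2/4}$ with negligible probability. Since $L^2=\ell^{4/3}$, Lemma~\ref{graze} shows that $\{T_x>s\}$ agrees with the $\mathcal F_{s+L}$-measurable event $\{\min_{x\le s}|\mu(x,s+L)|>c\}$ up to negligible probability.

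\emph{Step 3: visits to the disk.}
Call an integer $n$ a visit if $|\zeta(n)|\le c$. Put $a=c^2/\sigma^2$, and $\mathcal E_j=\{j-1<T_x\le j\}$ for integers $j\ge1$. Let $\mathcal E$ be $\{T_x>j\}$, with $j$ real, or $\mathcal E_j$. By Step 2 we may condition on $\mathcal F_{j+L}$. Equations (\ref{disk}) and (\ref{pred}) give
\be
\P(\mathcal E,\ n\text{ is a visit})\le\frac{C\,\P(\mathcal E)}{n-j}\qquad(n-j\ge2L). \label{up}
\ee

On $\mathcal E_j$ the path meets the disk during $(j-1,j]$. By Eqs.~(\ref{pred}) and (\ref{osc}), outside a negligible event,
\[
|\mu(n,j+L)|\le c+C\ell\,[\sqrt L+(n-j)^{1/2-\alpha}] .
\]
If $n-j\ge\ell^{2/\alpha}$, the exponent in Eq.~(\ref{disk}) is $O(1/\ell)$, and so
\[
\P(\mathcal E_j,\ n\text{ is a visit})=\P(\mathcal E_j)\,\frac a{n-j}\,[1+O(1/\ell)].
\]
On $\mathcal E_j$ there are no visits before $j$. Bound the number of visits with $n-j<2L$ by $2L+1$, and use Eq.~(\ref{up}) for $2L\le n-j<\ell^{2/\alpha}$. Summing over $n$ gives, for $x\ge j$,
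\be
\E[\text{number of visits up to }x;\ \mathcal E_j]=\P(\mathcal E_j)\,[a\ln(1+x-j)+O(\ell^{2/3})]. \label{ret}
\ee

Finally, put $s=\lfloor T/\ell^3\rfloor$ and let $n>T$. Outside a negligible event, $|\mu(n,s+L)|\le C\ell(\sqrt s+T^{1/2-\alpha})$. The exponent in Eq.~(\ref{disk}) is again $O(1/\ell)$, whence
\be
\P(T_x>s,\ n\text{ is a visit})=S(s)\,\frac an\,[1+O(1/\ell)]. \label{far}
\ee

\emph{Step 4: $S$ varies slowly.}
Let $1/\ell\le\epsilon\le1$. Count the visits in $(T,T+2\epsilon T]$ on the event $T_x>T/2$. By Eq.~(\ref{up}) the expected count is at most $C\epsilon S(T/2)$. By Eq.~(\ref{ret}), each $\mathcal E_j$ with $T<j\le T+\epsilon T+1$ contributes at least $a\ell\,\P(\mathcal E_j)/2$. Therefore
\be
S(T)-S(T+\epsilon T)\le C\epsilon\,S(T/2)/\ell . \label{layer}
\ee

Put $r_i=S(2^i)/S(2^{i-1})$. With $\epsilon=1$ this reads $r_{i+1}\ge1-C/(ir_i)$. By Step 1, $r_i$ exceeds a fixed positive number for infinitely many $i$. For a large such $i$ we get $r_{i+1}\ge1/2$. Induction then gives $r_{k+1}\ge1-2C/k\ge1/2$ for all $k>i$. Hence, for fixed $b>1$,
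\be
S(bT)=S(T)\,[1+O(1/\ell)],\qquad S(s)=S(T)\,[1+O(\ell^{-1}\ln\ell)]. \label{slow}
\ee

\emph{Step 5: the asymptotic law.}
Count the visits in $(T,bT]$ on the event $T_x>s$. By Eqs.~(\ref{far}) and (\ref{slow}), the expected count is
\be
a\,S(T)\ln b\;[1+O(\ell^{-1}\ln\ell)]. \label{count}
\ee
It is also the sum of the contributions of the events $\mathcal E_j$ with $s<j\le bT$. These fall into three groups.
\begin{enumerate}
\item The indices $j\le T-T/\ell$ have total probability $O(S(T)\ell^{-1}\ln\ell)$ by Eq.~(\ref{slow}). By Eq.~(\ref{up}), each contributes $O(\ln\ell)\,\P(\mathcal E_j)$.
\item The indices within $T/\ell$ of $T$ or of $bT$ have total probability $O(S(T)/\ell^2)$ by Eqs.~(\ref{layer}) and (\ref{slow}). By Eq.~(\ref{ret}), each contributes $O(\ell)\,\P(\mathcal E_j)$.
\item The remaining indices have total probability $S(T)-S(bT)+O(S(T)/\ell^2)$. By Eq.~(\ref{ret}), each contributes $[a\ell+O(\ell^{2/3})]\,\P(\mathcal E_j)$.
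\end{enumerate}
Comparison with Eq.~(\ref{count}) gives
\be
S(T)-S(bT)=S(T)\,\frac{\ln b}{\ln T}\,[1+O(\ell^{-1/3})]. \label{haz}
\ee
In particular $S(e^{n+1})/S(e^n)=1-1/n+O(n^{-4/3})$, so $nS(e^n)$ has a finite positive limit $A$. Since $S$ is monotone, $S(t)\sim A/\ln t$. Substituting this in Eq.~(\ref{haz}) gives the second relation in Eq.~(\ref{log}).
\end{proof}

\section*{Conclusion and discussion}

On the large-degree networks considered here, the duration histograms have the following tails.
\begin{center}
\begin{tabular}{lll}
\hline
 & geometric sampling & continuous observation\\
\hline
$K<K_c$, condition (B) & $t^{-1-c^2/(\chi\ln b)}$ & at most $e^{-\gamma t}$\\
$K=K_c$, condition (C) & $t^{-2}$ & $1/(t\ln^2t)$\\
\hline
\end{tabular}
\end{center}
The upper left entry provides a formula for coupling-dependent exponents of the kind found in Ref.~\cite{OK}. It also shows that, under geometric sampling, such exponents do not by themselves indicate a Griffiths phase. They occur on the full graph, and even at $K=0$ the tail is a PL. Moreover, Theorem~\ref{gen}(a) gives the same exponent whether correlations decay exponentially or algebraically. At the transition, the relation $\tau_t=1+\delta$ with the mean-field decay exponent $\delta=1/2$ fails for both kinds of observation.

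A few numbers can be compared with published fits, without adjustable parameters. We obtain $K_c\approx1.60$, and $1.77$ with $5\%$ inhibitory links. Ref.~\cite{OK} reports $1.65(5)$ and $1.9(1)$. For $c=1$, $b=1.08$ and equal strengths, the leading term (\ref{near}) gives $\tau_t\approx2.0$ at $K=1.4$ and $2.5$ at $K=1.3$. The connectome values in Ref.~\cite{OKD}, reported there to be insensitive to weak noise, are $1.9(1)$ and $2.1(1)$. They lie on the side to which unequal strengths move the exponent. These comparisons are only indicative. Ref.~\cite{Fly} reports no subcritical PL on a random graph with $22\,000$ nodes and mean degree $315$, whereas Theorem~\ref{large} predicts one in the limit. We cannot resolve this difference without the data.

Our results have two limitations. First, for graphs of fixed degree we have not proved the hypotheses of Theorem~\ref{gen}. We therefore do not exclude Griffiths effects on KKI-18, which has finite degree and strongly heterogeneous weights, and we do not determine the critical exponent of the sparse small-world graph. Second, we take $N\to\infty$ first. In this order the growth exponent is $\eta=1/2$. The value $3/4$ in Refs.~\cite{Choi,JKO} comes from finite-size scaling up to times of order $N^{2/5}$, a regime that we do not treat.

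Equation~(\ref{main}) can be tested on stored time series. If it accounts for a measured tail, then $(\tau_t-1)N\langle R^2\rangle\ln b=c^2$. Discarding every second sample must halve $\tau_t-1$, and halving the threshold must divide it by four. A subcritical PL that survives these changes would need a different explanation.

\end{document}
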